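\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Euler characteristic and curvature of the second kind]{The Euler characteristic and the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hopf's conjecture on the sign of the Euler characteristic for closed manifolds of any even dimension $2m$ whose curvature operator of the second kind is two-nonpositive. Such a manifold satisfies $(-1)^m\chi\geq 0$, with equality only if every tangent space contains a flat subspace of dimension greater than $m$. We obtain the same sign for closed submanifolds of hyperbolic manifolds, of any codimension, with normal curvature at most one; this bound is optimal. Both results follow from an algebraic theorem which says that the Gauss--Bonnet curvatures are, up to sign, the coefficients of a polynomial with only real roots.
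\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with curvature tensor $R$, where $R_{ijij}>0$ on the round sphere. Its \emph{curvature operator of the second kind} is the bilinear form
$$\mathring R(\varphi,\psi)=\sum R_{ijkl}\varphi_{il}\psi_{jk}$$
on the space $S^2_0(T_pM)$ of traceless symmetric two-tensors; see \cite{BK78} and \cite{Nis86}. It is called \emph{two-nonnegative} if its two smallest eigenvalues have nonnegative sum, and \emph{two-nonpositive} if its two largest eigenvalues have nonpositive sum. The terms $\alpha$-nonnegative and $\alpha$-nonpositive, for real $\alpha\ge 1$, are defined by linear interpolation between the corresponding sums of eigenvalues.

Lower bounds on $\mathring R$ have strong topological consequences. Nishikawa's sphere conjecture was proved by Cao, Gursky and Tran \cite{CGT23}, Li \cite{Li24}, and Nienhaus, Petersen and Wink \cite{NPW23}, and the hypothesis has since been weakened in \cite{CW26}. These results rest on the Ricci flow and the Bochner technique, and they have no counterpart for upper bounds. What is known under upper bounds is mostly local, such as the holonomy and product rigidity theorems of \cite{NPWW23} and \cite{Li22}.

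The basic question about the Euler characteristic in nonpositive curvature is Hopf's sign conjecture. It predicts that a closed manifold of dimension $2m$ satisfies $(-1)^m\chi(M)\ge 0$ if its sectional curvature is nonpositive, and $(-1)^m\chi(M)>0$ if its sectional curvature is negative. We recall the main classical cases.

\begin{theorem}\label{thm known}
Let $M$ be a closed manifold of dimension $n=2m$ with nonpositive sectional curvature. Then $(-1)^m\chi(M)\geq 0$ in each of the following cases:
\begin{enumerate}
\item $n\le 4$ \textup{(Milnor, see \cite{Che55});}
\item the curvature operator of the first kind, acting on two-forms, is nonpositive \textup{(Kostant, see \cite{Kul72} and \cite{BK78});}
\item the curvature is negative and $\delta$-pinched with $\delta>1-\frac{3}{n+1}$ \textup{(\cite{BK78});}
\item $M$ is K\"ahler \textup{(\cite{Gro91}, \cite{JZ00}, \cite{CX01}).}
\end{enumerate}
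\end{theorem}

In the first three cases the Gauss--Bonnet integrand has the expected sign at every point. Geroch \cite{Ger76} showed that the sign of the sectional curvature does not determine the sign of the integrand when $n\geq 6$. For the companion conjecture in positive curvature, a counterexample is given in the recent preprint \cite{GFL26}.

The purpose of this article is to settle Hopf's conjecture, in every dimension, for the curvature operator of the second kind. We call a subspace of $T_pM$ \emph{flat} if the restriction of $R$ to it vanishes. Our main result is the following.

\begin{theorem}\label{thm main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n=2m$ with two-nonpositive curvature operator of the second kind. Then
$$(-1)^m\chi(M)\geq 0.$$
Equality holds if and only if every tangent space contains a flat subspace of dimension greater than $m$. In particular, the inequality is strict if the sectional curvature is negative at one point, or if $M$ is Einstein and not flat.
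\end{theorem}

An $\alpha$-nonpositivity condition on $\mathring R$ forces nonpositive sectional curvature when $\alpha\leq 2$, and not for any larger $\alpha$ (Example \ref{ex alpha}). Theorem \ref{thm main} therefore proves both forms of Hopf's conjecture under every condition of this family that implies the hypothesis of the conjecture. The assumption involves no pinching, and it allows the curvature operator of the first kind to be indefinite (Example \ref{ex first kind}). We are not aware of an earlier proof in any dimension $n\geq 6$, even for negative definite $\mathring R$. We do not prove Hopf's conjecture for arbitrary metrics of nonpositive sectional curvature, and we do not know whether equality can occur in Theorem \ref{thm main} for a metric that is not flat.

A negative upper bound on $\mathring R$ gives a sharp quantitative statement.

\begin{theorem}\label{thm volume}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n=2m$. Suppose that the sum of the two largest eigenvalues of $\mathring R$ is at most $-2$ everywhere. Then
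$$(-1)^m\chi(M)\geq \frac{2\vol(M)}{\vol(\mathbb S^n)},$$
with equality if and only if $M$ has constant sectional curvature $-1$.
\end{theorem}

Our method also applies to submanifolds. The \emph{normal curvature} of an immersion with second fundamental form $\II$ is the function $\kappa(p)=\max\{|\II(x,x)| : x\in T_pM,\ |x|=1\}$.

\begin{theorem}\label{thm submanifold}
Let $M$ be a closed manifold of dimension $n=2m$, immersed with arbitrary codimension in a manifold of constant sectional curvature $-1$. If $\kappa\leq 1$, then
$$(-1)^m\chi(M)\geq\frac{2}{\vol(\mathbb S^n)}\int_M(1-\kappa^2)^m\geq 0 .$$
For every $m$ and every $\varepsilon>0$ there are examples with $\kappa<1+\varepsilon$ and $(-1)^m\chi(M)<0$.
\end{theorem}

These results come from a statement about a single tangent space. Let $H_0=1$, $H_1=\frac12\scal$, $H_2,\dots,H_{\lfloor n/2\rfloor}$ be the Gauss--Bonnet (or Lipschitz--Killing) curvatures, normalized as in Section 2. When $n=2m$, the last one is the Gauss--Bonnet integrand.

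\begin{theorem}\label{thm roots}
Let $R$ be an algebraic curvature tensor in dimension $n\ge 2$ with two-nonnegative curvature operator of the second kind. Then all roots of the polynomial
$$\sum_{0\le k\le n/2}(-1)^kH_k(R)\,z^{n-2k}$$
are real. In particular, $H_k(R)\geq0$ for every $k$.
\end{theorem}

If $R$ is diagonal in a basis $e_i\wedge e_j$, this polynomial is the matching polynomial of the complete graph with edge weights $R_{ijij}$. Its roots are then real by the theorem of Heilmann and Lieb \cite{HL72}. Theorem \ref{thm roots} extends their theorem to tensors that cannot be diagonalized.

We now describe the proofs. The proof of Theorem \ref{thm known}(2) writes the integrand as a sum of squares, and we know of no such formula for $\mathring R$. We use instead the idea of Li \cite{Li22}: evaluate $\mathring R$ on the eigentensors of a model curvature tensor, and compare the resulting weighted sum with the lowest eigenvalues of $\mathring R$ (see also the weight principle of \cite{NPW23}). In \cite{Li22} the model is a product of space forms, chosen in advance. Here the models are produced by the problem. We extend the polynomial of Theorem \ref{thm roots} to a polynomial on the space of symmetric matrices and deform $R$ from constant curvature. Roots can leave the real axis only by colliding. At a collision, a Hessian of this polynomial turns out to be a curvature tensor of Lorentzian signature whose pairing with $R$ is zero. Testing $\mathring R$ on the eigentensors of that tensor shows that the pairing is positive, so no collision occurs.

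Deforming through polynomials with simple real roots is a standard device for hyperbolic polynomials \cite{Nui68}, and the Lorentzian signature of their Hessians goes back to G\aa rding \cite{Gar59}; see also \cite{BH20}. Our treatment of the equality case is modelled on the Gallai--Edmonds theory of maximum matchings, in the polynomial form of \cite{God95}.

The article is arranged as follows. Section 2 introduces the Gauss--Bonnet curvatures and a pairing with bilinear forms on symmetric tensors. In Section 3 we define the models and test $\mathring R$ on them. Theorem \ref{thm roots} is proved in Section 4, Theorems \ref{thm main} and \ref{thm volume} in Section 5, and Theorem \ref{thm submanifold} in Section 6. Manifolds are assumed to be connected.

\section{Gauss--Bonnet curvatures}

This section fixes notation. Let $(V,g)$ be a Euclidean space of dimension $n$, identified with its dual, and give $S^2(V)$ the inner product $\langle h,k\rangle=\tr(hk)$. We write $[x]=x\otimes x$. If $\{e_i\}$ is an orthonormal basis of $V$, then the tensors $[e_i]$ and
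$$\xi_{ij}=\tfrac1{\sqrt2}(e_i\otimes e_j+e_j\otimes e_i),\qquad i<j,$$
form an orthonormal basis of $S^2(V)$.

A symmetric bilinear form $S$ on $S^2(V)$ is \emph{of curvature type} if $S([x],[x])=0$ for all $x\in V$. Taking $x=ae_i+be_j$ and reading off the coefficient of $a^2b^2$ gives
\begin{equation}\label{eq polar}
S(\xi_{ij},\xi_{ij})=-S([e_i],[e_j]).
\end{equation}
An algebraic curvature tensor $R$ defines such a form by
$$B_R(h,k)=\sum R_{ijkl}h_{ik}k_{jl}.$$
We have $B_R([x],[y])=R(x,y,x,y)$, and $\mathring R=-B_R$ on $S^2_0(V)$.

We use the algebra of double forms $\A=\bigoplus_p\Lambda^pV\otimes\Lambda^pV$, as in \cite{Kul72}. Its product $(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$ is commutative. Products, powers and exponentials of tensors are taken in $\A$ from now on, except in the matrix expressions $AhA^T$ and $AA^T$. Symmetric two-tensors are elements of degree one, and $[x]^2=0$. A curvature tensor is the element
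$$R=\sum_{i<j,\ k<l}R_{ijkl}\,(e_i\wedge e_j)\otimes(e_k\wedge e_l)$$
of degree two. For $h\in S^2(V)$, the element $\frac12h^2$ is the curvature tensor with components $h_{ik}h_{jl}-h_{il}h_{jk}$. In particular, $I=\frac12g^2$ has constant sectional curvature $1$.

Let $\tau(\Theta)$ be the coefficient of $(e_1\wedge\dots\wedge e_n)\otimes(e_1\wedge\dots\wedge e_n)$ in $\Theta\in\A$. Then $\tau(e^Z)=\det Z$ for $Z\in S^2(V)$. The \emph{Gauss--Bonnet curvatures} of $R$ are
$$H_k(R)=\frac{\tau(R^kg^{n-2k})}{k!\,(n-2k)!},\qquad 0\le k\le n/2 .$$
For a closed manifold of dimension $n=2m$, the Chern--Gauss--Bonnet theorem \cite{Che44} gives
\begin{equation}\label{eq CGB}
(-1)^m\chi(M)=(2\pi)^{-m}\int_MH_m(-R).
\end{equation}
The binomial theorem gives, with $(-1)!!=1$,
\begin{equation}\label{eq binomial}
H_m(cI+R)=\sum_{k=0}^m(n-2k-1)!!\;c^{m-k}H_k(R).
\end{equation}
We also recall that $(2\pi)^{-m}(n-1)!!=2/\vol(\mathbb S^n)$.

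The central object of the article is the polynomial
\begin{equation}\label{eq mu}
\mu_R(Z)=\tau(e^{Z-R})=\sum_k\frac{(-1)^k}{k!\,(n-2k)!}\,\tau(R^kZ^{n-2k})
\end{equation}
on $S^2(V)$, which we also evaluate at complex $Z$. Its value at $Z=zg$ is the polynomial of Theorem \ref{thm roots}. For $K\subset\{1,\dots,n\}$, let $e_K$ be the corresponding basis element of $\Lambda^{|K|}V$ and let $c_K(R)$ be the coefficient of $e_K\otimes e_K$ in $e^{-R}$. Then $c_\emptyset=1$, the number $c_K(R)$ involves only components of $R$ with all indices in $K$, and
\begin{equation}\label{eq diagonal}
\mu_R(\diag(a_1,\dots,a_n))=\sum_Kc_K(R)\prod_{i\notin K}a_i .
\end{equation}

For a curvature tensor $R$ and a form $S$ of curvature type, we view $B_R$ and $S$ as operators on $S^2(V)$ and set
$$(R,S)=\tfrac23\tr(B_R\circ S).$$
A linear map $A:V\to V'$ of Euclidean spaces induces a homomorphism $A_*$ of double forms, with $A_*h=AhA^T$. For a form $S'$ of curvature type on $S^2(V')$, we put $A^*S'(h,k)=S'(A_*h,A_*k)$. This is again of curvature type.

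\begin{lemma}\label{lemma pairing}
The pairing has the following properties.
\begin{enumerate}
\item $(\frac12h^2,S)=S(h,h)$ for every $h\in S^2(V)$.
\item For $\Theta\in\A$, the form $S_\Theta(h,k)=\tau(\Theta hk)$ is of curvature type, and $(R,S_\Theta)=2\tau(\Theta R)$.
\item $(R,A^*S')=(A_*R,S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $h=\diag(h_1,\dots,h_n)$. The only nonzero entries of $B=B_{h^2/2}$ are $B([e_i],[e_j])=h_ih_j$ for $i\neq j$ and $B(\xi_{ij},\xi_{ij})=-h_ih_j$. By \eqref{eq polar},
$$\tr(B\circ S)=\tfrac32\sum_{i\ne j}h_ih_j\,S([e_i],[e_j])=\tfrac32S(h,h).$$

(2) and (3). The form $S_\Theta$ is of curvature type because $[x]^2=0$. Both identities are linear in $R$ and hold for $R=\frac12h^2$ by (1). It remains to see that such tensors span. Diagonalize $B_R=\sum\beta_a\,h_a\otimes h_a$. Then
$$\sum\beta_ah_a(x,x)h_a(y,y)=R(x,y,x,y),\qquad\sum\beta_ah_a(x,y)^2=-\tfrac12R(x,y,x,y).$$
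Hence $R$ and $\frac13\sum\beta_ah_a^2$ have the same sectional curvatures, so they are equal.
\end{proof}

\section{Model tensors}

In this section we introduce the models and evaluate $\mathring R$ on their eigentensors. The outcome is Proposition \ref{prop test}.

\begin{definition}
A \emph{model} is a form $S$ of curvature type such that
$$S(g,g)=1\quad\text{and}\quad S(h,h)\leq S(g,h)^2\ \text{ for all }h\in S^2(V).$$
We denote by $\D$ the closed convex cone of curvature tensors $R$ with $(R,S)\geq0$ for every model $S$.
\end{definition}

For instance, $B_R/\scal$ is a model if $R$ is the curvature tensor of $\mathbb S^k\times\R^{n-k}$ with $2\le k\le n$. By Lemma \ref{lemma pairing}(1), $(I,S)=1$ for every model.

Given a model $S$, define $\rho\in S^2(V)$ and a bilinear form $Q$ by
\begin{equation}\label{eq decomposition}
\langle\rho,h\rangle=S(g,h),\qquad S=\rho\otimes\rho-Q .
\end{equation}
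Then $\tr\rho=1$, $Q\geq0$ and $Q(g,\cdot)=0$. Thus the eigentensors of $Q$ with nonzero eigenvalue are traceless. Since $S$ is of curvature type,
\begin{equation}\label{eq null}
Q([x],[x])=\rho(x,x)^2 .
\end{equation}

\begin{lemma}\label{lemma model}
Let $S$ be a model. Then
\begin{enumerate}
\item $\rho\geq0$, and $S([x],[y])\geq0$ for all $x,y\in V$;
\item $|\rho|^2\leq\frac12$ and $\tr Q=\frac12+|\rho|^2$;
\item every eigenvalue of $Q$ is at most $\frac12\tr Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $\rho(x,x)=0$, then \eqref{eq null} and $Q\ge0$ give $Q([x],\cdot)=0$, and hence $S([x],\cdot)=0$. Let $\rho=\diag(\rho_1,\dots,\rho_n)$ and suppose that some $\rho_j$ is negative. Whenever $\rho_i>0>\rho_j$, the preceding remark applies to the two vectors $e_i/\sqrt{\rho_i}\pm e_j/\sqrt{-\rho_j}$. Adding the two identities gives
$$\rho_i^{-1}S([e_i],\cdot)=\rho_j^{-1}S([e_j],\cdot).$$
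Both signs occur among the eigenvalues, since $\tr\rho=1$, and $S([e_i],\cdot)=0$ if $\rho_i=0$. So there is one linear form $\ell$ with $S([e_i],\cdot)=\rho_i\ell$ for all $i$. Summing over $i$ gives $\ell=\langle\rho,\cdot\rangle$. Then $0=S([e_j],[e_j])=\rho_j^2$, a contradiction.

Thus $\rho\geq0$. The Cauchy--Schwarz inequality for $Q$ and \eqref{eq null} now give $Q([x],[y])\le\rho(x,x)\rho(y,y)$, that is, $S([x],[y])\ge0$.

(2). In an eigenbasis of $\rho$, put $s_{ij}=S([e_i],[e_j])$. This matrix is symmetric, has nonnegative entries and zero diagonal, and satisfies $\sum_js_{ij}=\rho_i$ and $\sum_{i,j}s_{ij}=1$. Hence $\rho_i\le\frac12$, and so $|\rho|^2\le\frac12$. By \eqref{eq polar}, $\tr S=-\sum_{i<j}s_{ij}=-\frac12$. This gives the value of $\tr Q$.

(3). Let $\varphi\in S^2(V)$ have norm one, and let $\{e_i\}$ now be an eigenbasis of $\varphi$. The restriction of $Q$ to the span of the $[e_i]$ is positive semidefinite, so it is bounded by its trace. Using \eqref{eq null} and (2), we get
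$$Q(\varphi,\varphi)\leq\sum_iQ([e_i],[e_i])=\sum_i\rho(e_i,e_i)^2\leq|\rho|^2\leq\tfrac12\tr Q .\qedhere$$
\end{proof}

Equality holds in (3) for the model $\mathbb S^2\times\R^{n-2}$. This is the source of the number two in our theorems.

\begin{proposition}\label{prop test}
Suppose that $\mathring R$ is two-nonnegative. Then $R$ has nonnegative sectional curvature, and every model $S$ satisfies
$$\tfrac32(R,S)\geq B_R(\rho,\rho)\geq0 .$$
In particular, $R\in\D$.
\end{proposition}

\begin{proof}
Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $\mathring R$. In any orthonormal basis, $\mathring R$ takes the value $R_{ijij}$ on each of the two orthonormal traceless tensors $\xi_{ij}$ and $\frac1{\sqrt2}([e_i]-[e_j])$. Hence $2R_{ijij}\ge\lambda_1+\lambda_2\geq0$. In an eigenbasis of $\rho$, we obtain
\begin{equation}\label{eq rho}
B_R(\rho,\rho)=\sum_{i\neq j}\rho_i\rho_jR_{ijij}\geq0 .
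\end{equation}

Write $Q=\sum q_a\,\varphi_a\otimes\varphi_a$ with $\varphi_a\in S^2_0(V)$ orthonormal. By \eqref{eq decomposition},
$$\tfrac32(R,S)=B_R(\rho,\rho)+\sum_aq_a\,\mathring R(\varphi_a,\varphi_a).$$
The last sum equals $\sum_bw_b\lambda_b$, where the $w_b$ are the diagonal entries of $Q$ in an eigenbasis of $\mathring R$. These weights have sum $T=\tr Q$, and they lie in $[0,T/2]$ by Lemma \ref{lemma model}(3). Therefore
$$\sum_bw_b\lambda_b\geq w_1\lambda_1+(T-w_1)\lambda_2\geq\tfrac T2(\lambda_1+\lambda_2)\geq0 .\qedhere$$
\end{proof}

The cone $\D$ is preserved by changes of basis and by restriction to subspaces.

\begin{lemma}\label{lemma invariance}
Let $A:V\to V'$ be linear and surjective, and let $S'$ be a model on $V'$. Then $A^*S'$ is a positive multiple of a model. Consequently, if $R$ pairs nonnegatively (respectively, positively) with all models, then so does $A_*R$.
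\end{lemma}

\begin{proof}
Let $a_i>0$ be the eigenvalues of $AA^T$, with eigenbasis $\{e_i\}$. By Lemma \ref{lemma model}(1) and $S'(g,g)=1$,
$$A^*S'(g,g)=\sum a_ia_j\,S'([e_i],[e_j])>0 .$$
The form $S'$ has only one positive eigenvalue, so the same is true of $A^*S'$. It is therefore negative semidefinite on the $A^*S'$-orthogonal complement of $g$. After normalization, this is the inequality in the definition of a model. The last assertion follows from Lemma \ref{lemma pairing}(3).
\end{proof}

If $A$ is the orthogonal projection onto a subspace $U$, then $A_*R$ is the restriction $R|_U$.

We close the section with two examples.

\begin{example}\label{ex first kind}
Let $R_{\mathbb{CP}}$ be the curvature tensor of $\mathbb{CP}^m$, $m\geq2$, with holomorphic sectional curvature $4$. Its operator of the second kind has eigenvalues $-2$ and $4$, and its operator of the first kind has eigenvalue $2m+2$ on the K\"ahler form \cite{BK78}. So $R=\frac43I-\frac13R_{\mathbb{CP}}$ has $\mathring R\ge0$, while its operator of the first kind has the negative eigenvalue $\frac23(1-m)$. Its sectional curvatures fill $[0,1]$. Conversely, $R_{\mathbb{CP}}$ has nonnegative operator of the first kind, but its operator of the second kind is not two-nonnegative.
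\end{example}

\begin{example}\label{ex alpha}
Let $n=2m\geq4$ and $t>0$. On $\R^2\oplus\R^{n-2}$, let $R$ be $I$ plus the product of the tensors of constant curvature $-(1+t)$ and $\frac12(1+t)$. By the formula for the spectrum of a product \cite[Theorem 1.8]{Li22}, $\mathring R$ has the eigenvalue $-t$ twice. Its other eigenvalues are $1$, $\frac12(t+3)$ and $1+\frac{1+t}n$. Hence $\mathring R$ is $(2+2t)$-nonnegative whenever $2+2t\le\dim S^2_0(V)$, although $R_{1212}=-t<0$. Summing over perfect matchings gives
$$H_m(R)=(n-3)!!\,\Big(\frac{t+3}2\Big)^{m-2}\Big(n-2-\frac{t(t+3)}2\Big).$$
This is negative for $t=\sqrt{2n}$. So the number two in Theorem \ref{thm roots} cannot be replaced by $2+2\sqrt{2n}$.
\end{example}

\section{Real roots}

We now prove Theorem \ref{thm roots}. Call a curvature tensor $R$ \emph{real-rooted} if, for every real $Z\in S^2(V)$, the monic polynomial $z\mapsto\mu_R(Z+zg)$ has only real roots. We will establish the following statement.

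\begin{proposition}\label{prop roots}
Every $R\in\D$ is real-rooted. Moreover, $\mu_R(Z)\neq0$ for every complex symmetric $Z$ with positive definite imaginary part.
\end{proposition}

Two lemmas come first.

\begin{lemma}\label{lemma double}
Let $f(z,w)$ be a real polynomial such that $f(\cdot,w)$ has only real roots for all real $w$ near $0$. Suppose that $f=f_z=0$ and $f_{zz}\neq0$ at the origin. Then, at the origin,
$$f_w=0\qquad\text{and}\qquad f_{zw}^2\geq f_{zz}f_{ww}.$$
\end{lemma}

\begin{proof}
By Hurwitz's theorem, a nonzero limit of polynomials with only real roots has only real roots. As $\varepsilon\to0$,
$$\varepsilon^{-2}f(\varepsilon z,\pm\varepsilon^2)\to\tfrac12f_{zz}z^2\pm f_w .$$
Both limits have only real roots, so $f_w=0$. Then $\varepsilon^{-2}f(\varepsilon z,\varepsilon)$ tends to $\frac12f_{zz}z^2+f_{zw}z+\frac12f_{ww}$, whose discriminant must be nonnegative.
\end{proof}

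The next lemma shows that a collision of roots produces a model.

\begin{lemma}\label{lemma simple}
Suppose that $R$ is real-rooted and that $(R,S)>0$ for every model $S$. Then the roots of $z\mapsto\mu_R(Z+zg)$ are simple for every real $Z$.
\end{lemma}

\begin{proof}
Suppose not. After adding a multiple of $g$, we find a real $Z_0$ for which $z=0$ is a root of multiplicity $k\geq2$. Set
$$F(Z,t)=\partial_g^{\,k-2}\mu_{tR}(Z)=\tau(g^{k-2}e^{Z-tR}),\qquad\Theta=g^{k-2}e^{Z_0-R},$$
where $\partial_g$ is the derivative in the direction $g$. By the choice of $k$,
$$\tau(\Theta)=\tau(\Theta g)=0,\qquad c:=\tau(\Theta g^2)\neq0 .$$
By \eqref{eq mu}, $\mu_{tR}(Z)=t^{n/2}\mu_R(Z/\sqrt t)$, so $tR$ is real-rooted for every $t>0$. By Rolle's theorem, $z\mapsto F(Z+zg,t)$ has only real roots for all real $Z$ and all $t>0$.

Apply Lemma \ref{lemma double} to $f(z,w)=F(Z_0+zg+wh,1)$, where $h\in S^2(V)$. It gives
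$$\tau(\Theta gh)^2\geq c\,\tau(\Theta h^2).$$
Together with Lemma \ref{lemma pairing}(2), this says that $S=c^{-1}S_\Theta$ is a model.

Next apply Lemma \ref{lemma double} to $f(z,w)=F(Z_0+zg,1+w)$. It gives $\tau(\Theta R)=0$. By Lemma \ref{lemma pairing}(2) this means $(R,S)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop roots}]
Put $R_s=(1-s)I+sR$. For $0\leq s<1$ we have $(R_s,S)\geq1-s>0$ for every model $S$. By Lemma \ref{lemma invariance}, every restriction $R_s|_U$ also pairs positively with all models on $U$. Let $\mathcal T$ be the set of $s\in[0,1)$ such that $R_s|_U$ is real-rooted for every nonzero subspace $U\subset V$. It is closed in $[0,1)$ by continuity of roots.

We check that $0\in\mathcal T$. Since $I=\frac12g^2$,
$$\mu_I(Z+zg)=e^{-\partial_z^2/2}\det(Z+zg)=\lim_{j\to\infty}\Big(1-\frac{\partial_z^2}{2j}\Big)^j\det(Z+zg).$$
For real $c$, the operator $1+c\,\partial_z$ preserves the property of having only real roots. Indeed, if $q$ is nonconstant with only real roots, then $q'/q$ is not real off the real axis. So $I$ is real-rooted in every dimension.

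We next show that $\mathcal T$ is open. Otherwise there are $s_j\notin\mathcal T$ with $s_j\to s\in\mathcal T$. For each $j$ there are a subspace $U_j$, a real $Z_j\in S^2(U_j)$ and $y_j>0$ such that
$$\mu_{R_{s_j}|_{U_j}}(Z_j\pm iy_jg)=0 .$$
Here the real part of the root has been absorbed into $Z_j$. Pass to a subsequence so that the $U_j$ have a common dimension $d$, orthonormal eigenbases of the $Z_j$ converge to $e_1,\dots,e_d$, and the eigenvalues $a_1^j,\dots,a^j_d$ converge to $a_1,\dots,a_d\in[-\infty,\infty]$. The coefficients $c_K$ in \eqref{eq diagonal}, computed in these bases, converge as well. Dividing \eqref{eq diagonal} by $\prod_l(a_l^j+iy_j)$ gives $0=1+O(1/y_j)$ for large $y_j$. So the $y_j$ are bounded, and we may assume that $y_j\to y$.

Let $L$ be the set of indices $l$ with $a_l$ finite, and let $U$ be the span of the $e_l$ with $l\in L$. By \eqref{eq diagonal}, the polynomials
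$$q_j(z)=\mu_{R_{s_j}|_{U_j}}(Z_j+zg)\Big/\prod_{l\notin L}a_l^j$$
converge locally uniformly to
$$q(z)=\sum_{K\subset L}c_K(R_s)\prod_{l\in L\setminus K}(a_l+z)=\mu_{R_s|_U}\big(\diag(a_l)_{l\in L}+zg\big).$$
Since $q(iy)=0$, the set $L$ is not empty. Since $s\in\mathcal T$, we get $y=0$. The two distinct roots $\pm iy_j$ of $q_j$ then tend to $0$, so $0$ is a multiple root of $q$. This contradicts Lemma \ref{lemma simple} for $R_s|_U$.

Thus $\mathcal T=[0,1)$. Letting $s\to1$ shows that $R$ is real-rooted.

Finally, let $Z=X+iAA^T$ with $X$ real and $A$ real and invertible, and put $C=A^{-1}$. Since $\tau(C_*\Theta)=(\det C)^2\tau(\Theta)$,
$$(\det C)^2\mu_R(Z)=\mu_{C_*R}(C_*X+ig).$$
The right-hand side is nonzero, because $C_*R\in\D$ by Lemma \ref{lemma invariance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm roots}]
By Proposition \ref{prop test}, $R\in\D$, so $\mu_R(zg)$ has only real roots. This polynomial is even or odd, so it equals $z^{n-2m}\prod_{i=1}^m(z^2-r_i^2)$, where $m=\lfloor n/2\rfloor$ and the $r_i$ are real. Hence $H_k(R)$ is the $k$-th elementary symmetric function of $r_1^2,\dots,r_m^2$.
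\end{proof}

The same argument shows that
\begin{equation}\label{eq sign}
H_k(R)\geq0\quad\text{for all }k\text{ and all }R\in\D .
\end{equation}

\section{The sign of the Euler characteristic}

In this section $n=2m$, and we prove Theorems \ref{thm main} and \ref{thm volume}. What remains to be done is to decide when the integrand vanishes.

\begin{proposition}\label{prop vanishing}
Suppose that $\mathring R$ is two-nonnegative. Then $H_m(R)=0$ if and only if $V$ contains a flat subspace of dimension greater than $m$.
\end{proposition}

Let $\nu(R)$ be the largest $k\le m$ for which the polynomial $Z\mapsto\tau(R^kZ^{n-2k})$ is not identically zero. Denote this polynomial by $P_R$ and its degree by $d=n-2\nu(R)$. Up to a nonzero factor, $P_R$ is the lowest homogeneous part of $\mu_R$. Invertible linear maps do not change $\nu(R)$.

\begin{lemma}\label{lemma lowest}
Let $R\in\D$.
\begin{enumerate}
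\item $P_R(Z)\neq0$ if $\im Z$ is positive definite. In particular, $P_R(g)\neq0$.
\item If $\mathring R$ is two-nonnegative and $\nu(R)<m$, then the tensor $\rho$ defined by
$$\langle\rho,h\rangle=\frac{\partial_hP_R(g)}{d\,P_R(g)}$$
is positive semidefinite, has rank at least two, and satisfies $B_R(\rho,\rho)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Apply Hurwitz's theorem and Proposition \ref{prop roots} to $\varepsilon^{-d}\mu_R(\varepsilon Z)$ as $\varepsilon\downarrow0$. For the last claim, take $Z=ig$.

(2). Write $\nu=\nu(R)$, so that $d\geq2$, and put $S(h,k)=\tau(R^\nu g^{d-2}hk)/P_R(g)$. By (1), the real polynomial $z\mapsto P_R(h+zg)$ has only real roots. So does its derivative of order $d-2$, which is a nonzero multiple of
$$z^2+2S(g,h)z+S(h,h).$$
Hence $S$ is a model, and $\rho$ is the tensor associated with it in \eqref{eq decomposition}. By Lemma \ref{lemma pairing}(2) and the maximality of $\nu$, we have $(R,S)=0$. Proposition \ref{prop test} then gives $B_R(\rho,\rho)=0$. By Lemma \ref{lemma model}, $\rho\geq0$ and $|\rho|^2\le\frac12$. Since $\tr\rho=1$, the rank is at least two.
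\end{proof}

\begin{proof}[Proof of Proposition \ref{prop vanishing}]
For $u\in V$ let $J_u=R(u,\cdot,u,\cdot)$, which is positive semidefinite by Proposition \ref{prop test}. Let $U$ be any flat subspace. For $u,v\in U$ we have $J_u(v,v)=0$, and hence $R(u,v,u,\cdot)=0$. So $R(u,v,w,\cdot)$ is alternating in $u,v,w\in U$, and it vanishes by the Bianchi identity. In a basis adapted to $V=U\oplus U^\perp$, we conclude that
\begin{equation}\label{eq count}
\text{every nonzero component of $R$ has at most two indices in $U$.}
\end{equation}
A term contributes to $\tau$ only if it has exactly $2\dim U$ indices in $U$. Therefore $\tau(R^m)=0$ if $\dim U>m$.

For the converse, assume that $H_m(R)=0$. Then $\nu(R)<m$. Let $\rho=\diag(\rho_i)$ be given by Lemma \ref{lemma lowest}, with $\rho_1,\rho_2>0$.

\emph{Step 1: a flat subspace.} By \eqref{eq rho}, $R_{ijij}=0$ whenever $\rho_i\rho_j>0$. In particular, $R$ vanishes on the plane spanned by $e_1$ and $e_2$. So $\mathring R$ vanishes on the two-dimensional space of traceless tensors on that plane, and $\lambda_2\leq0$ by the min-max principle. Since $\lambda_1+\lambda_2\geq0$, it follows that $\mathring R\geq0$.

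Put $J=J_{e_1}$ and $U=\ker J$. Then $U$ contains the range of $\rho$. For a unit vector $v\in U$, the traceless tensor $\varphi=[e_1]-[v]$ satisfies $\mathring R(\varphi,\varphi)=2J(v,v)=0$. Thus $B_R(\varphi,\cdot)$ vanishes on $S^2_0(V)$. It also vanishes on $[e_1]$, so it vanishes identically. This shows that
\begin{equation}\label{eq Jacobi}
J_v=|v|^2J\quad\text{for all }v\in U .
\end{equation}
In particular, $U$ is flat. Let $j=\dim U$, and let $\pi,\pi'\in S^2(V)$ be the orthogonal projections onto $U$ and $U^\perp$. We assume that $j\leq m$ and derive a contradiction.

\emph{Step 2: $\mu_R(t\pi')=0$ for all $t$.} Let $F(s,t)=\mu_R(s\pi+t\pi')$. Neither $F$ nor the binary form $P_R(s\pi+t\pi')$ vanishes when $\im s>0$ and $\im t>0$. Factoring the binary form therefore gives
$$P_R(s\pi+t\pi')=P_R(g)\prod_{i=1}^d\big((1-b_i)s+b_it\big),\qquad0\le b_i\le1 .$$
Since $\sum b_i=d\,\langle\rho,\pi'\rangle=0$, all $b_i$ vanish. Hence $F(s,t)$ equals $cs^d$, with $c\neq0$, plus terms of total degree greater than $d$.

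Suppose that $F(0,t)\not\equiv0$. By Puiseux's theorem, the curve $F=0$ has a branch $s=at^\gamma(1+o(1))$ as $t\to0$, with $a\ne0$ and $\gamma>0$. We must have $\gamma>1$, since otherwise $cs^d$ would dominate all other terms of $F$ along the branch. As $t$ ranges over the upper half-plane, $at^\gamma$ sweeps out a sector wider than a half-plane. So the branch contains points with $\im s>0$ and $\im t>0$, which is impossible. This proves the claim.

Let $R_2$ be the curvature tensor formed by the components of $R$ with exactly two indices in $U$. The coefficient of $t^{n-2j}$ in $\mu_R(t\pi')$ vanishes. Counting indices with \eqref{eq count}, we obtain
\begin{equation}\label{eq R2}
\tau(R_2^jg^{n-2j})=\tau(R^j(\pi')^{n-2j})=0 .
\end{equation}

\emph{Step 3: the contradiction.} Decompose $h=h_1+h_2+h_3$, with $h_1\in S^2(U)$, $h_3\in S^2(U^\perp)$ and $h_2$ mixed. By \eqref{eq Jacobi},
$$B_{R_2}(h,h)=2(\tr h_1)\langle J,h_3\rangle+B_R(h_2,h_2).$$
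The last term is nonpositive, because $h_2$ is traceless and $\mathring R\geq0$. Let $A$ be the identity on $U$ and the inverse square root of $J$ on $U^\perp$, and put $\widetilde R=A_*R_2$. Then
\begin{equation}\label{eq tilde}
B_{\widetilde R}(h,h)\leq2(\tr h_1)(\tr h_3),\quad\text{with equality if }h_2=0 .
\end{equation}
The right-hand side is nonpositive for traceless $h$. So $\widetilde R$ has nonnegative curvature operator of the second kind, and both $\widetilde R$ and $R_2$ lie in $\D$.

Let $k=\nu(\widetilde R)=\nu(R_2)$. Counting indices in $U$ gives $k\leq j$. By \eqref{eq R2} and Lemma \ref{lemma lowest}(1), $k\neq j$. Hence $k<j\le m$, and Lemma \ref{lemma lowest}(2) gives a tensor $\tilde\rho$ with $B_{\widetilde R}(\tilde\rho,\tilde\rho)=0$. Counting indices once more, we find
$$P_{\widetilde R}(s\pi+t\pi')=P_{\widetilde R}(g)\,s^{j-k}\,t^{n-j-k}.$$
Both exponents are positive, so $\langle\tilde\rho,\pi\rangle>0$ and $\langle\tilde\rho,\pi'\rangle>0$. The reflection in $U$ fixes $\widetilde R$, and therefore fixes $\tilde\rho$. So $\tilde\rho$ has no mixed part, and \eqref{eq tilde} gives $B_{\widetilde R}(\tilde\rho,\tilde\rho)>0$. This contradiction shows that $j>m$.
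\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm main}]
At each point, $-R$ has two-nonnegative curvature operator of the second kind. So $H_m(-R)\geq0$ by Theorem \ref{thm roots}, and \eqref{eq CGB} gives the inequality. Equality holds exactly when $H_m(-R)$ vanishes identically, and Proposition \ref{prop vanishing} gives the stated criterion.

The criterion fails at a point where the sectional curvature is negative. Suppose instead that $M$ is Einstein with Ricci curvature $-\lambda\le0$, and let $U$ be a flat subspace of dimension $j>m$. Summing $-R_{ikik}$ over $e_i\in U$ and $e_k\in U^\perp$ gives exactly $j\lambda$, and this sum is at most $(n-j)\lambda$. Hence $\lambda=0$. Since the sectional curvature is nonpositive, $M$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm volume}]
Write $-R=I+R'$. The curvature operator of the second kind of $I$ is the identity, so that of $R'$ is two-nonnegative. We expand the integrand about constant curvature, as is done for the first kind in \cite{GLL26}. By \eqref{eq binomial} and Theorem \ref{thm roots},
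$$H_m(-R)\geq(n-1)!!+\tfrac12(n-3)!!\,\scal(R').$$
Since $R'$ has nonnegative sectional curvature, $\scal(R')\geq0$, with equality only if $R'=0$. Integrating and using \eqref{eq CGB} gives the inequality and shows that equality forces $R=-I$. Conversely, $R=-I$ gives equality.
\end{proof}

\section{Submanifolds of hyperbolic manifolds}

This section contains the proof of Theorem \ref{thm submanifold}. It uses the same models, now tested against the Gauss equation.

\begin{proposition}\label{prop Gauss}
Let $h_1,\dots,h_r\in S^2(V)$ satisfy $\sum_ah_a(x,x)^2\leq\kappa^2$ for all unit vectors $x$. Then $\kappa^2I-\frac12\sum_ah_a^2\in\D$.
\end{proposition}

\begin{proof}
Let $S$ be a model, and diagonalize $\rho$. Its eigenvalues $\rho_i$ are nonnegative with sum one. By \eqref{eq decomposition} and convexity,
$$\sum_aS(h_a,h_a)\leq\sum_a\Big(\sum_i\rho_i\,h_a(e_i,e_i)\Big)^2\leq\sum_i\rho_i\sum_ah_a(e_i,e_i)^2\leq\kappa^2 .$$
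The claim follows from Lemma \ref{lemma pairing}(1) and $(I,S)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm submanifold}]
Let $h_a$ be the components of $\II$ in an orthonormal normal frame. The Gauss equation reads
$$-R=(1-\kappa^2)I+R',\qquad R'=\kappa^2I-\tfrac12\sum_ah_a^2 .$$
By Proposition \ref{prop Gauss}, $R'\in\D$. So \eqref{eq binomial} and \eqref{eq sign} give
$$H_m(-R)\geq(n-1)!!\,(1-\kappa^2)^m ,$$
and the inequality follows from \eqref{eq CGB}.

For the last assertion, let $\Sigma=\mathbb H^{n-2}/\Gamma$ be a closed hyperbolic manifold, or a point if $n=2$. Let $\Gamma$ act on $\mathbb H^{n+1}$ through the standard inclusion of isometry groups. The points of $\mathbb H^{n+1}/\Gamma$ at distance $r$ from $\Sigma$ form a hypersurface $M$ diffeomorphic to $\Sigma\times\mathbb S^2$. Its principal curvatures are among $\tanh r$ and $\coth r$, so $\kappa=\coth r$, which tends to $1$ as $r\to\infty$. On the other hand,
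$$(-1)^m\chi(M)=-2\,(-1)^{m-1}\chi(\Sigma)<0 .\qedhere$$
\end{proof}

\end{document}
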